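# A short proof of the Jourdain–Pagès theorem on quantized martingale couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Pagès showed that every compactly supported martingale coupling is approximated, in the Wasserstein and adapted Wasserstein distances, by martingale couplings between optimal quantizations of its marginals. We derive their full theorem from two short lemmas. The first replaces the distortion mismatch theorem, which their proof cites, by deleting one grid point and inserting a uniformly random one. The second reduces the adapted estimate to the triangle inequality. No result from quantization theory is assumed in the proof. The argument also gives an explicit constant, the critical exponent $p=d+2$, and an adapted estimate that is uniform in the size of the second grid.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed ball of radius $R$ about $0$ in $\mathbb R^d$, $\mathcal L$ for a law, and $\|\cdot\|_p$ for the $L^p$ norm. Let $W_p$ be the Wasserstein distance and $\mathcal M(\mu,\nu)$ the set of martingale couplings of $\mu$ and $\nu$. The adapted Wasserstein distance between $\pi=\mu(dx)\pi_x(dy)$ and $\pi'=\mu'(dx)\pi'_x(dy)$ is defined by

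$$
AW_p(\pi,\pi')^p=\inf_m\int\big(|x-x'|^p+W_p(\pi_x,\pi'_{x'})^p\big)\,m(dx,dx'),
$$

where $m$ ranges over the couplings of $\mu$ and $\mu'$.

Fix $p\ge1$ and probability measures $\mu\le_{cvx}\nu$ with $\nu(B_R)=1$, where $R>0$. Let $\pi\in\mathcal M(\mu,\nu)$ and $(X,Y)\sim\pi$. Since $X=\mathbb E[Y\mid X]$, we also have $|X|\le R$. We are given the following two quantizations.

* **Primal.** The grid $\Gamma_N$ minimizes $\mathbb E\operatorname{dist}(X,\Gamma)^2$ over sets $\Gamma$ of at most $N$ points, and $\hat X_N$ is a Borel nearest-point projection of $X$ onto $\Gamma_N$. Put $\hat\mu^N=\mathcal L(\hat X_N)$ and $e_N=\|X-\hat X_N\|_2$.

* **Dual.** We have $\check Y_K=S_K(Y,U)$, where $U$ is uniform on $[0,1]$ and independent of $(X,Y)$. The map $S_K$ takes at most $K$ values and satisfies $\int_0^1S_K(y,u)\,du=y$ for $\nu$-a.e. $y$. Among such maps it minimizes $d_{p,K}:=\|Y-\check Y_K\|_p$. Put $\check\nu^K=\mathcal L(\check Y_K)$.

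Here $N\ge1$, and $K$ is any level at which the dual quantization exists, as it does for all $K\ge d+1$ [PW]. The coupling constructed in [JP] is

$$
\bar\pi^{N,K}=\mathcal L(\hat X_N,\check Y_K).
$$

**Theorem.** *The coupling $\bar\pi^{N,K}$ belongs to $\mathcal M(\hat\mu^N,\check\nu^K)$ and satisfies the following.*

*(a) If $p\le2$, then $W_p(\bar\pi^{N,K},\pi)^p\le e_N^p+d_{p,K}^p$.*

*(b) If $2<p\le d+2$, then $W_p(\bar\pi^{N,K},\pi)^p\le 2^{(p-2)/2}\big((9R)^pN^{-p/d}+d_{p,K}^p\big)$.*

*(c) If $p\ge2$, then $W_2(\bar\pi^{N,K},\pi)^2\le e_N^2+d_{p,K}^2$.*

*(d) For every $p\ge1$ there is a sequence $\varepsilon_N\to0$, independent of $K$, such that*

$$
AW_p(\bar\pi^{N,K},\pi)\le d_{p,K}+\varepsilon_N .
$$

### Previous results

Jourdain and Pagès [JP, Theorem 3.1] proved (a) and (c). They proved (b) for $2<p<d+2$, with an unspecified constant in front of $N^{-p/d}$. They proved (d) in the form $\limsup_N AW_p(\bar\pi^{N,K},\pi)\le d_{p,K}$ for each fixed $K$.

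Theirs is the only proof I know of. Later work treats different statements. Massa and Siorpaes [MS] use another discretization, whose second marginal depends on $\pi$. Mattesini and Wiesel [MW] obtain $W_1$-approximation along general sequences of marginals, under density and non-degeneracy assumptions. For arbitrary sequences of marginals, approximation can fail when $d\ge2$ [BJ].

The martingale property, (a) and (c) are immediate, and we prove them as in [JP]. The work lies in (b) and (d).

For (b), [JP] cites the distortion mismatch theorem [PS, Theorem 4.3], whose compactly supported case goes back to Graf, Luschgy and Pagès [GLP, Corollary 1]. The proof in [GLP] uses Zador's theorem, the limit theorem for empirical measures of optimal grids, and a maximal inequality based on the Besicovitch covering theorem.

For (d), [JP] introduces an intermediate coupling and bounds Wasserstein distances by total variation on the dual grid. It then approximates each of the $K$ conditional weights on the Voronoi cells. This uses Pierce's lemma, the mismatch theorem, and the fact that Voronoi boundaries are $\mu$-null.

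### What is new

The main contribution is the proof in Section 2, which needs none of those tools. Beyond elementary probability and the triangle inequality for $W_p$, it uses two textbook facts.

1. Every probability kernel on $\mathbb R^d$ has the form $\pi_x=\mathcal L(f(x,T))$, with $f$ Borel and $T$ uniform on $[0,1]$ [K, Lemma 3.22].
2. Bounded continuous functions are dense in $L^p$ of any Borel probability measure on a Euclidean space.

The statement also improves. The constant in (b) is explicit and the endpoint $p=d+2$ is included. The uniformity in (d) gives convergence as $N,K\to\infty$ jointly.

Lemma 1 combines two known ideas. Deleting a light grid point that has a close neighbour comes from [GLP, proof of Theorem 2]. Averaging over an inserted point was used for greedy quantizers by El Nmeir, Luschgy and Pagès [ELP, Proposition 2.1]. Here both steps are exact quadratic computations, and a volume count replaces the asymptotic theory.

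In Lemma 2, the representation by independent uniform variables is a standard device of adapted transport (see [BPS]). Density of continuous functions is also used in [JP], for the $K$ weights. We apply it once, to the map $f$, so the dual grid plays no role.

## 2. The proof

The variable $\mathbb E[X\mid\hat X_N]$ takes at most $N$ values. Optimality and Pythagoras' theorem therefore give

$$
e_N^2\le\big\|X-\mathbb E[X\mid\hat X_N]\big\|_2^2=e_N^2-\big\|\hat X_N-\mathbb E[X\mid\hat X_N]\big\|_2^2 .
$$

This proves the classical centroid property

$$
\mathbb E[X\mid\hat X_N]=\hat X_N. \tag{1}
$$

In particular $|\hat X_N|\le R$.

**Lemma 1.** $\ \|X-\hat X_N\|_{d+2}\le 9R\,N^{-1/d}$.

*Proof.* Let $D=|X-\hat X_N|$. Since $D\le2R$, we may assume $N\ge2$. Let $\Gamma\subset B_R$ be the set of values that $\hat X_N$ takes with positive probability, so that $D=\operatorname{dist}(X,\Gamma)$ almost surely. Put

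$$
\Delta=16R^2(2/N)^{1+2/d}.
$$

*Delete a point.* We find $\Gamma'\subset\Gamma$ with at most $N-1$ points such that $D'=\operatorname{dist}(X,\Gamma')$ satisfies $\mathbb E D'^2\le e_N^2+\Delta$.

If $\Gamma$ has fewer than $N$ points, take $\Gamma'=\Gamma$. Otherwise, more than $N/2$ points of $\Gamma$ have $\hat\mu^N$-mass at most $2/N$. Let $a\ne b$ be a closest pair among these light points. The open balls of radius $|a-b|/2$ about the light points are disjoint and lie in $B_{2R}$. Comparing volumes gives

$$
|a-b|\le4R(2/N)^{1/d}.
$$

By (1), $a$ is the mean of $X$ on the event $\{\hat X_N=a\}$. Replacing the value $a$ by $b$ thus increases the mean squared error by exactly $\mathbb P(\hat X_N=a)\,|a-b|^2\le\Delta$. So $\Gamma'=\Gamma\setminus\{a\}$ works.

*Insert a point.* For every $z\in\mathbb R^d$, the set $\Gamma'\cup\{z\}$ has at most $N$ points. Hence

$$
e_N^2\le\mathbb E\min\big(D'^2,|X-z|^2\big)=\mathbb E D'^2-\mathbb E\big(D'^2-|X-z|^2\big)_+ .
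$$

Since $D\le D'$, it follows that

$$
\mathbb E\big(D^2-|X-z|^2\big)_+\le\Delta\qquad\text{for all }z. \tag{2}
$$

Average (2) over $z$ uniform in $B_{3R}$. This ball contains the ball of radius $D$ about $X$. In polar coordinates, the average of $(D^2-|X-z|^2)_+$ is therefore

$$
\frac{d}{(3R)^d}\int_0^D(D^2-t^2)\,t^{d-1}\,dt=\frac{2D^{d+2}}{(d+2)(3R)^d}.
$$

By Fubini's theorem,

$$
\mathbb E D^{d+2}\le 8\cdot3^d\,(d+2)\,\big(R\,(2/N)^{1/d}\big)^{d+2}.
$$

To conclude, use $8\cdot3^d\le3^{d+2}$, $\ d+2\le(3/2)^{d+2}$ and $2^{1/d}\le2$. ∎

The theorem concerns only laws. By fact 1, we may therefore assume that

$$
Y=f(X,T),
$$

where $T$ is uniform on $[0,1]$ and $X,T,U$ are independent.

**Lemma 2.** *Let $X_N$ be Borel functions of $X$ with $X_N\to X$ in $L^p$. There is a sequence $\varepsilon_N\to0$ such that, for every $N$ and every random vector $Y'\in L^p$,*

$$
AW_p\big(\mathcal L(X,Y),\mathcal L(X_N,Y')\big)\le\|Y-Y'\|_p+\varepsilon_N .
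$$

*Proof.* For random vectors $A,A'$ and a $\sigma$-field $\mathcal G$, the conditional law of $(A,A')$ couples the conditional laws of $A$ and $A'$. Thus

$$
\big\|W_p\big(\mathcal L(A\mid\mathcal G),\mathcal L(A'\mid\mathcal G)\big)\big\|_p\le\|A-A'\|_p. \tag{3}
$$

Let $g:\mathbb R^d\times[0,1]\to\mathbb R^d$ be bounded and continuous, and put $Z=g(X_N,T)$. Then

$$
\mathcal L(Z\mid X)=\mathcal L(Z\mid X_N),
$$

because both are the image of the uniform law under $g(X_N,\cdot)$. Apply the triangle inequality through this common law, and use (3) once given $X$ and once given $X_N$:

$$
\big\|W_p\big(\mathcal L(Y\mid X),\mathcal L(Y'\mid X_N)\big)\big\|_p
\le\|Y-Z\|_p+\|Z-Y'\|_p
\le\|Y-Y'\|_p+2\|Y-Z\|_p .
$$

Taking $m=\mathcal L(X,X_N)$ in the definition of $AW_p$ now gives the claimed inequality, with

$$
\varepsilon_N=\|X-X_N\|_p+2\inf_g\|Y-g(X_N,T)\|_p .
$$

For each $g$, bounded convergence gives $g(X_N,T)\to g(X,T)$ in $L^p$. By fact 2,

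$$
\limsup_N\varepsilon_N\le2\inf_g\|f(X,T)-g(X,T)\|_p=0. \qquad ∎
$$

**Proof of the Theorem.** We have $\mathbb E[\check Y_K\mid X,Y]=Y$ and $\mathbb E[Y\mid X]=X$. The tower property and (1) give $\mathbb E[\check Y_K\mid\hat X_N]=\hat X_N$, which is the martingale property.

For $q\ge1$, coupling $(\hat X_N,\check Y_K)$ with $(X,Y)$ gives

$$
\begin{aligned}
W_q(\bar\pi^{N,K},\pi)^q
&\le\mathbb E\big(|X-\hat X_N|^2+|Y-\check Y_K|^2\big)^{q/2}\\
&\le2^{(q-2)_+/2}\big(\|X-\hat X_N\|_q^q+\|Y-\check Y_K\|_q^q\big).
\end{aligned}
$$

Recall that $L^q$ norms increase with $q$. The choice $q=p$ gives (a) and, by Lemma 1, (b). The choice $q=2$ gives (c).

Finally, $X-\hat X_N$ is uniformly bounded and tends to $0$ in $L^{d+2}$ by Lemma 1, hence also in $L^p$. Lemma 2 with $X_N=\hat X_N$ and $Y'=\check Y_K$ gives (d). ∎

## 3. Complements

Nothing in this section is needed for the Theorem. We use below that $d_{p,K}\to0$ as $K\to\infty$. To see this, take a regular grid of $n^d\le K$ nodes in $[-R,R]^d$, with $n\ge2$. Round each coordinate of $Y$ at random, without bias, to an adjacent grid value. This gives $d_{p,K}\le2R\sqrt d/(n-1)$.

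### The range of exponents in (b) is optimal

Suppose $\mu$ has a compactly supported density $h$ with $\int_{\{h>0\}}h^{1-p/(d+2)}\,dx=\infty$. Then $N^{1/d}\|X-\hat X_N\|_p\to\infty$ by [GLP, Theorem 1].

For $p>d+2$, this applies to $h(x)\propto x_1^{(d+2)/(p-d-2)}$ on $[0,1]^d$. Take $\nu=\mu$. Since $\hat\mu^N$ is carried by $\Gamma_N$, we have $W_p(\bar\pi^{N,K},\pi)\ge\|X-\hat X_N\|_p$. Letting $K\to\infty$ and then $N\to\infty$ shows that (b) fails for every choice of constants.

### Weak martingale optimal transport

For completeness, we also derive the application in [JP, Lemma 4.3 and Corollary 4.4]. It needs the joint limit in $N$ and $K$, which the uniformity in Lemma 2 supplies. The lower bound is the standard lifting argument of [BBP, BJMP], which we write out.

Equip $H=B_R\times\mathcal P_1(\mathbb R^d)$ with the metric $|x-x'|+W_1(\eta,\eta')$. Let $C:H\to\mathbb R$ be continuous, with $|C(x,\eta)|\le c\,(1+\int|y|\,d\eta)$ for some constant $c$. Put $J(\pi)=\mathbb E\,C(X,\pi_X)$, where $X$ has the first marginal of $\pi$ as its law. Let $V$ and $V_{N,K}$ be the infima of $J$ over $\mathcal M(\mu,\nu)$ and $\mathcal M(\hat\mu^N,\check\nu^K)$. Both are finite by the growth bound.

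**Corollary.**

*(i) We have $\limsup_{N,K\to\infty}V_{N,K}\le V$. If $C$ is $L$-Lipschitz, then $\limsup_NV_{N,K}\le V+L\,d_{p,K}$.*

*(ii) If $C$ is convex in $\eta$, then $V_{N,K}\to V$ as $N,K\to\infty$, and weak accumulation points of minimizers are minimizers. If $C$ is strictly convex in $\eta$, the minimizers converge in $AW_1$ to the unique minimizer for $V$.*

*Proof.* Define the lift $\Lambda(\pi)=\mathcal L(X,\pi_X)\in\mathcal P_1(H)$. By definition,

$$
AW_1(\pi,\pi')=W_1(\Lambda(\pi),\Lambda(\pi')),\qquad J(\pi)=\int C\,d\Lambda(\pi).
$$

Integrals of continuous functions of linear growth are $W_1$-continuous [V, Theorem 6.9]. Hence $J$ is $AW_1$-continuous, and it is $L$-Lipschitz if $C$ is. For each $\pi\in\mathcal M(\mu,\nu)$, Lemma 2 with exponent $1$ gives $AW_1(\bar\pi^{N,K},\pi)\le d_{p,K}+\varepsilon_N$. Since $V_{N,K}\le J(\bar\pi^{N,K})$, taking limits and then the infimum over $\pi$ proves (i).

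For (ii), let $N_k,K_k\to\infty$, and let $\pi^k\in\mathcal M(\hat\mu^{N_k},\check\nu^{K_k})$ satisfy $J(\pi^k)-V_{N_k,K_k}\to0$. Push each $\pi^k_x$ forward by the projection onto $B_R$. This moves $\Lambda(\pi^k)$ onto the compact set $H_0=B_R\times\mathcal P(B_R)$, at a $W_1$-cost of at most

$$
\mathbb E\operatorname{dist}(\check Y_{K_k},B_R)\le d_{p,K_k}\to0 .
$$

So every subsequence has a further subsequence along which $\Lambda(\pi^k)$ converges in $W_1$ to the law of a random element $(\xi,\zeta)$ of $H_0$.

Set $\pi^*=\mathbb E[\delta_\xi\otimes\zeta]$, so that $\pi^*_\xi=\mathbb E[\zeta\mid\xi]$. Testing against $(x,\eta)\mapsto\int\varphi(x,y)\,\eta(dy)$, for bounded Lipschitz $\varphi$, shows that $\pi^k\to\pi^*$ weakly. Testing against $(x,\eta)\mapsto|x-\int y\,d\eta|$ shows that $\zeta$ has mean $\xi$. Thus $\pi^*\in\mathcal M(\mu,\nu)$. Jensen's inequality on the compact convex set $\mathcal P(B_R)$, together with (i), gives

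$$
V\le J(\pi^*)\le\mathbb E\,C(\xi,\zeta)=\lim_kV_{N_k,K_k}\le V .
$$

This proves the first two assertions of (ii).

If $C$ is strictly convex in $\eta$, the minimizer is unique, since the midpoint of two distinct minimizers would cost less. Moreover, equality in Jensen's inequality forces $\zeta=\pi^*_\xi$ almost surely. Hence $\Lambda(\pi^k)\to\Lambda(\pi^*)$ in $W_1$, that is, $AW_1(\pi^k,\pi^*)\to0$. ∎

## References

Statement numbers in [JP], [GLP], [ELP] and [PS] refer to the arXiv versions.

[BBP] J. Backhoff-Veraguas, M. Beiglböck, G. Pammer, *Existence, duality, and cyclical monotonicity for weak transport costs*, Calc. Var. Partial Differential Equations 58 (2019).

[BJ] M. Brückerhoff, N. Juillet, *Instability of martingale optimal transport in dimension $d\ge2$*, Electron. Commun. Probab. 27 (2022).

[BJMP] M. Beiglböck, B. Jourdain, W. Margheriti, G. Pammer, *Stability of the weak martingale optimal transport problem*, Ann. Appl. Probab. 33 (2023).

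[BPS] M. Beiglböck, S. Pflügl, S. Schrott, *A probabilistic view on the adapted Wasserstein distance*, arXiv:2406.19810.

[ELP] R. El Nmeir, H. Luschgy, G. Pagès, *New approach to greedy vector quantization*, arXiv:2003.14145.

[GLP] S. Graf, H. Luschgy, G. Pagès, *Distortion mismatch in the quantization of probability measures*, ESAIM Probab. Stat. 12 (2008), 127–153; arXiv:math/0602381.

[JP] B. Jourdain, G. Pagès, *Quantization and martingale couplings*, ALEA Lat. Am. J. Probab. Math. Stat. 19 (2022), 1–22; arXiv:2012.10370.

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[MS] M. Massa, P. Siorpaes, *How to quantise probabilities while preserving their convex order*, arXiv:2206.10514.

[MW] F. Mattesini, J. Wiesel, *On the continuity of martingale optimal transport in higher dimensions*, arXiv:2611.16429.

[PS] G. Pagès, A. Sagna, *Improved error bounds for quantization based numerical schemes for BSDE and nonlinear filtering*, Stochastic Process. Appl. 128 (2018); arXiv:1510.01048.

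[PW] G. Pagès, B. Wilbertz, *Intrinsic stationarity for vector quantization: foundation of dual quantization*, SIAM J. Numer. Anal. 50 (2012).

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
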